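\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\eps{\varepsilon}

\begin{document}
\title[Effective uniqueness of equilibrium states]{Effective uniqueness of equilibrium states for expansive maps with specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowen showed that an expansive homeomorphism with specification has exactly one equilibrium state for each potential of bounded distortion. With no further hypothesis, we bound the $\bar d$-distance from any invariant measure to this state by a constant times the square root of its pressure deficit. As an application we obtain a central limit theorem and the asymptotically optimal constant for each observable.
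\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a variational problem has a unique solution, one may ask how far from it an almost optimal competitor can lie. Kadyrov \cite{Kad} answered this for entropy on a mixing subshift of finite type: an invariant measure whose entropy is within $\Delta$ of the maximum integrates Lipschitz functions like the Parry measure, up to an error $O(\Delta^{1/2})$. Uniqueness itself holds much more widely. Bowen's theorem \cite{Bow} requires neither a Markov partition nor a modulus of continuity for the potential. Our goal is to make that theorem effective in its full generality, with the best exponent and in Ornstein's stronger metric.

We begin with the setting. Let $T$ be an expansive homeomorphism of a compact metrizable space $X$. By \cite[Theorem~5.1]{Fat} there are a compatible metric $d$ and constants $\theta>1$ and $\eps,C_0>0$ such that for every $l\ge0$
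\begin{equation}\label{eq:adapted}
d(T^ix,T^iy)\le\eps\ \text{ for all }|i|\le l\quad\Longrightarrow\quad d(x,y)\le C_0\theta^{-l}.
\end{equation}
We fix any metric with this property. The usual metrics on subshifts and on hyperbolic sets are examples. We say that $T$ has \emph{specification} if for every $\delta>0$ there is $\tau$ such that any finite list of orbit segments, placed on time intervals separated by at least $\tau$ integers, is $\delta$-shadowed by one orbit. As in \cite{Bow}, this orbit can be taken periodic, with any period exceeding the total time span by at least $\tau$.

Put $d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy)$ and $S_nf=\sum_{i=0}^{n-1}f\circ T^i$. A continuous $f:X\to\R$ is a \emph{Bowen function} if
$$|f|_B:=\max f-\min f+\sup\{|S_nf(x)-S_nf(y)|:n\ge1,\ d_n(x,y)\le\eps\}$$
is finite. By \eqref{eq:adapted}, this class does not change when $\eps$ is decreased, it contains the H\"older functions, and $|f|_B$ is at most a constant times the Lipschitz constant of $f$. If $T$ has specification, each Bowen function $\phi$ has a unique equilibrium state $m$ \cite{Bow}. For an invariant probability measure $\mu$ we set
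$$\Delta(\mu)=P(\phi)-h_\mu(T)-\int\phi\,d\mu,\qquad \bar d(\mu,m)=\min_\lambda\int d(x,y)\,d\lambda(x,y).$$
Here $P$ is the topological pressure and $\lambda$ runs over the \emph{joinings}, that is, the $T\times T$-invariant couplings of $\mu$ and $m$. On a subshift, $\bar d$ is Ornstein's distance up to constant factors. The main result is as follows.

\begin{thm}\label{thm:main}
Let $T$ be an expansive homeomorphism with specification and let $m$ be the equilibrium state of a Bowen function $\phi$. There is $c>0$ such that every $T$-invariant probability measure $\mu$ satisfies
$$\bar d(\mu,m)\le c\,\Delta(\mu)^{1/2}$$
and, for every Bowen function $f$,
$$\left|\int f\,d\mu-\int f\,dm\right|\le c\,|f|_B\,\Delta(\mu)^{1/2}.$$
\end{thm}

One-sided mixing subshifts of finite type and mixing repellers are covered through their natural extensions. Thus Theorems~1.1 and~1.2 of \cite{Kad} are cases of the second inequality, with $\phi=0$ and $f$ Lipschitz.

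We deduce Theorem~\ref{thm:main} from a concentration inequality. Let $\Lip_n$ be the set of $F:X^n\to\R$ with $|F(u)-F(u')|\le\sum_i d(u_i,u_i')$. Let $o_n(x)=(x,Tx,\dots,T^{n-1}x)$, and write $\mu_n$ for the image of a measure $\mu$ under $o_n$.

\begin{thm}\label{thm:conc}
In the setting of Theorem~\ref{thm:main} there is $c>0$ such that for all $n\ge1$, $t\in\R$ and $F\in\Lip_n$ with $\int F\,dm_n=0$,
$$\int e^{tF}\,dm_n\le e^{cnt^2}.$$
\end{thm}

Effective uniqueness goes back to Polo \cite{Polo}, who followed an outline of Einsiedler and obtained the exponent $1/3$. R\"uhr and Sarig \cite{RS} extended Kadyrov's inequality to strongly positively recurrent H\"older potentials on countable Markov shifts, and found the sharp constant for H\"older observables. Interval maps and $S$-gap shifts are treated in \cite{Pol,HKMM}. The closest results in the $\bar d$-metric stem from Marton's work on Markov chains \cite{Mar}. Chazottes, Moles and Ugalde \cite{CMU} proved concentration and the square root bound on the full shift, for potentials with Walters' property and suitable continuity rates. Climenhaga and Kumari \cite{CK} proved the square root bound for the Parry measure of a mixing subshift of finite type. In the compact setting of Bowen's theorem, Theorem~\ref{thm:main} removes the symbolic structure and the extra regularity that these results assume. It says nothing about non-compact shifts or non-uniform specification.

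Two other recent preprints are close in subject. Maxmud \cite{Max} relates effective uniqueness to transport-entropy inequalities, and Austin \cite{Aus} studies Bernoullicity of unique equilibrium states in connection with differentiability of the pressure. We have not had access to their full texts, and we claim no priority for the qualitative statement that $\Delta(\mu)\to0$ forces $\bar d(\mu,m)\to0$.

Bowen's hypotheses supply no spectral gap. They say only that past and future are independent up to a multiplicative constant. The main new step, Proposition~\ref{prop:sum}, is that this alone makes the dependence between blocks at scale $2^j$ summable in $j$. Its proof adapts the Riesz product argument for Sidon's theorem on lacunary series \cite[Ch.~VI]{Zyg}, with the product arranged as a multiplicative cascade in the manner of \cite{KP}. The idea that dyadic summability controls variances is due to Ibragimov \cite{Ibr}; see also \cite{Bra}. The passage from concentration to transport is the duality of Bobkov and G\"otze \cite{BG}.

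As an application we determine the best constant for each observable.

\begin{thm}\label{thm:sharp}
In the setting of Theorem~\ref{thm:main}, let $f$ be a Bowen function with $\int f\,dm=0$. Then $\sigma^2=\lim_n\frac1n\int(S_nf)^2dm$ exists and is finite, and $S_nf/\sqrt n$ converges in distribution under $m$ to the centred normal law of variance $\sigma^2$. Moreover, $P(\phi+tf)=P(\phi)+\frac12\sigma^2t^2+o(t^2)$ as $t\to0$, and
$$\lim_{\delta\to0^+}\delta^{-1/2}\sup\left\{\left|\int f\,d\mu\right|:\Delta(\mu)\le\delta\right\}=\sqrt2\,\sigma .$$
\end{thm}

Since $\sigma>0$ occurs already for the Parry measure of the full $2$-shift, the exponent $1/2$ in Theorem~\ref{thm:main} cannot be raised. The last formula extends the sharp bound of \cite{RS} to Bowen's setting. Carrasco and Rodriguez-Hertz \cite{CR} proved a central limit theorem for Bowen functions over Markov measures, and asked about equilibrium states of non-Markov potentials. Theorem~\ref{thm:sharp} answers this for the maps considered here.

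In \S\ref{sec:gibbs} we construct a substitute for a Markov partition. The summability estimate is proved in \S\ref{sec:riesz}. Theorems~\ref{thm:conc} and~\ref{thm:main} follow in \S\ref{sec:conc}, and the last section contains the proof of Theorem~\ref{thm:sharp}.

\section{The Gibbs property and noisy observations}\label{sec:gibbs}

In this section we draw two consequences from the Gibbs property. We then attach to $m$ finite-valued random variables whose past and future are independent up to a constant.

Rescaling $d$ and $\eps$, we assume $\diam X\le1$ and $C_0\le1$. The letter $C$ and the symbol $\asymp$ stand for constants that depend only on the system and on $\phi$, unless we say otherwise. We write $\mu(f)$ for $\int f\,d\mu$. Intervals are finite intervals of integers, and $I<J$ means that $I$ lies entirely to the left of $J$.

Let $B_n(x,r)=\{y:d_n(x,y)\le r\}$ and $w_n=\exp(S_n\phi-nP(\phi))$. The \emph{Gibbs property} (see \cite{Bow}, \cite[\S20.3]{KH} and \cite{CT}) states that for each sufficiently small $r>0$ there is $Q_r$ with
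\begin{equation}\label{eq:gibbs}
Q_r^{-1}w_n(x)\le m(B_n(x,r))\le Q_rw_n(x)\qquad(x\in X,\ n\ge1).
\end{equation}
Fix $r<\eps/4$ such that this holds for all radii up to $2r$, and let $\tau$ be the specification constant for $\delta=r/4$. Let $E_n$ be a maximal set of points with mutual $d_n$-distances greater than $r$. The balls $B_n(x,r)$, $x\in E_n$, cover $X$, and the balls $B_n(x,r/2)$ are disjoint. Hence, if $G$ is continuous and $|G(x)-G(y)|\le D$ whenever $d_n(x,y)\le\eps$, then
\begin{equation}\label{eq:sum}
m(e^G)\asymp\sum_{x\in E_n}w_n(x)e^{G(x)},
\end{equation}
with constants depending also on $D$. We use the convention $d_j=0$ for $j\le0$.

\begin{lem}\label{lem:cut}
Let $n,k\ge1$ and let $G$ be continuous on $X\times X$. Suppose that $|G(x,y)-G(x',y')|\le D$ whenever $d_{n-\tau}(x,x')\le\eps$ and $d_k(y,y')\le\eps$. Then, with constants depending also on $D$,
$$\int e^{G(x,T^nx)}\,dm(x)\asymp\iint e^{G(x,y)}\,dm(x)\,dm(y).$$
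\end{lem}

\begin{proof}
If $n\le\tau$, then $G$ is within $D$ of a function of $y$, and the claim follows from invariance of $m$. Let $n>\tau$. By \eqref{eq:sum}, the double integral is comparable to
$$\sum_{(x,y)\in E_{n'}\times E_k}w_{n'}(x)w_k(y)e^{G(x,y)}$$
both for $n'=n$ and for $n'=n-\tau$.

The sets $B_n(x,r)\cap T^{-n}B_k(y,r)$ with $(x,y)\in E_n\times E_k$ cover $X$. If such a set contains a point $z$, then it lies in $B_{n+k}(z,2r)$, and $w_{n+k}(z)\asymp w_n(x)w_k(y)$. So \eqref{eq:gibbs} gives the upper bound.

The sets $B_{n-\tau}(x,r/2)\cap T^{-n}B_k(y,r/2)$ with $(x,y)\in E_{n-\tau}\times E_k$ are disjoint. By specification each contains a ball $B_{n+k}(z,r/4)$, and $w_{n+k}(z)\asymp w_{n-\tau}(x)w_k(y)$. This gives the lower bound.
\end{proof}

For an interval $I$ and $i\in I$, let $l_I(i)\ge1$ be the distance from $i$ to $\Z\setminus I$. If $I=[0,n)$ and $d_{n-\tau}(x,y)\le\eps$, then \eqref{eq:adapted} gives $d(T^ix,T^iy)\le\theta^{\tau+1-l_I(i)}$ for all $i\in I$. Therefore
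\begin{equation}\label{eq:dist}
\sum_{i\in I}l_I(i)^5\,d(T^ix,T^iy)\le C.
\end{equation}
In particular, Lemma~\ref{lem:cut} yields a constant $K\ge1$ such that for all $n,k\ge1$
\begin{equation}\label{eq:split}
m_{n+k}(e^F)\le K\,(m_n\times m_k)(e^F)\qquad(F\in\Lip_{n+k}).
\end{equation}

\begin{lem}\label{lem:entropy}
For every invariant probability measure $\mu$ and $F\in\Lip_n$,
$$\mu_n(F)\le n\Delta(\mu)+\log m_n(e^F)+C.$$
\end{lem}

\begin{proof}
Choose a Borel partition $\zeta$ indexed by $E_n$ whose atom with index $x$ lies in $B_n(x,r)$. Since $2r\le\eps$, it is a generator for $T^n$, so $nh_\mu(T)\le H_\mu(\zeta)$. By \eqref{eq:dist}, the function $G=\log w_n+F\circ o_n$ differs from $G(x)$ by at most $C$ on $B_n(x,r)$. Concavity of the logarithm now gives
$$\mu_n(F)-n\Delta(\mu)\le H_\mu(\zeta)+\mu(G)\le\log\sum_{x\in E_n}e^{G(x)}+C,$$
and we conclude by \eqref{eq:sum}.
\end{proof}

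The coding by a fixed partition need not inherit the two-sided bound of Lemma~\ref{lem:cut}. We therefore observe the orbit through noise, allowing more precision far from the ends of the time interval. The noise is the exponential mechanism of \cite{MT}.

Take a finite partition $\mathcal P$ of $X$ into sets of diameter at most $\eps$. For $l\ge1$, let $X_l$ contain one point from each atom of $\bigvee_{|i|<l}T^{-i}\mathcal P$. Then $\#X_l\le e^{Cl}$, and every point is within $\theta^{1-l}$ of $X_l$. For $x\in X$ and $z\in X_l$ put
$$p_l(x,z)=e^{-l^4d(x,z)}\Big/\sum_{z'\in X_l}e^{-l^4d(x,z')}.$$
If $d(x,z)>\theta^{1-l}+l^{-2}$, then $p_l(x,z)\le e^{-l^2}$. Hence
\begin{equation}\label{eq:kernel}
\left|\log\frac{p_l(x,z)}{p_l(y,z)}\right|\le2l^4d(x,y),\qquad\sum_{z\in X_l}p_l(x,z)\,d(x,z)\le Cl^{-2}.
\end{equation}

Choose $x$ according to $m$. Given $x$, choose $Z_{i,l}\in X_l$ independently for $i\in\Z$ and $l\ge1$, with laws $p_l(T^ix,\cdot)$. Let $(\Omega,\PP)$ be the resulting space of points $\omega=(x,(Z_{i,l}))$. The map $\hat T(x,(Z_{i,l}))=(Tx,(Z_{i+1,l}))$ preserves $\PP$. For an interval $I$ define
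$$Z_I=(Z_{i,l})_{i\in I,\ l\le l_I(i)},\qquad Y_I=(Z_{i,l_I(i)})_{i\in I},\qquad\Theta_I=\sum_{i\in I}d(Z_{i,l_I(i)},T^ix).$$
Note that $Y_I$ is a function of $Z_I$, and that $Z_I$ is a function of $Z_J$ whenever $I\subset J$. For $I<J$ let
$$q_{I,J}(z,z')=\frac{\PP(Z_I=z,\ Z_J=z')}{\PP(Z_I=z)\,\PP(Z_J=z')}.$$

\begin{lem}\label{lem:noise}
After increasing $K$, we have
\begin{enumerate}
\item[(a)] $K^{-1}\le q_{I,J}\le K$ for all intervals $I<J$;
\item[(b)] $\EE e^{\Theta_I}\le C$ for every interval $I$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Enlarging $J$ and translating, we may take $I=[0,n)$ and $J=[n,n+k)$. Given $x$, the event $\{Z_I=z,Z_J=z'\}$ has probability $e^{G(x,T^nx)}$, where
$$G(x,y)=\sum_{i\in I,\ l\le l_I(i)}\log p_l(T^ix,z_{i,l})+\sum_{i\in J,\ l\le l_J(i)}\log p_l(T^{i-n}y,z'_{i,l}).$$
By \eqref{eq:kernel} and \eqref{eq:dist}, Lemma~\ref{lem:cut} applies with $D$ independent of $n,k,z,z'$. The double integral there is the denominator of $q_{I,J}(z,z')$.

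(b) Given $x$, the summands of $\Theta_I$ are independent and lie in $[0,1]$, where $e^s\le1+2s$. By \eqref{eq:kernel}, the expectation is at most $\prod_{i\in I}(1+Cl_I(i)^{-2})$, which is bounded.
\end{proof}

\section{A Riesz product and dependence across scales}\label{sec:riesz}

In this section we show that Lemma~\ref{lem:noise}(a) forces the dependence between separated blocks to be summable over dyadic scales.

On $\Omega\times\Omega$, with points $(\omega,\omega')$, let $\nu_0$ be the copy of $\PP$ on the diagonal and let $\nu_1=\PP\times\PP$. Both are invariant under $\hat T\times\hat T$. For $I<J$, let $\chi(I,J)\le K$ be the $L^2$ norm of $q_{I,J}-1$ for the product of the laws of $Z_I$ and $Z_J$. If $G$ is a function of $(Z_I(\omega),Z_J(\omega'))$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:chi}
|\nu_0(G)-\nu_1(G)|\le\chi(I,J)\,\|G\|_{L^2(\nu_1)}.
\end{equation}
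Let $\chi(n,g)$ be the maximum of $\chi(I,J)$ over intervals $I<J$ in $[0,n)$ separated by at least $g$ integers, or $0$ if there is no such pair. Put $\chi_{j,k}=\chi(2^j,2^{j-k})$ for $0\le k\le j$.

\begin{prop}\label{prop:sum}
We have $\displaystyle\sum_{j\ge0}\sum_{k=0}^j2^{-k/2}\chi_{j,k}<\infty$.
\end{prop}

The idea is to multiply together tests for dependence at many nested scales. The product distinguishes $\nu_0$ from $\nu_1$ by a factor exponential in the total dependence, yet this factor cannot exceed $K$. To make the tests at different scales almost independent, we average each one over many positions in the gap of the next.

Write $W_I=(Z_I(\omega),Z_I(\omega'))$. For $\nu\in\{\nu_0,\nu_1\}$ and $I<J$, the law of $(W_I,W_J)$ has density $q_{I,J}$ or $q_{I,J}\otimes q_{I,J}$, respectively, with respect to the product of its marginals. In both cases this density lies in $[K^{-2},K^2]$ and is at $L^2$ distance at most $2K\chi(I,J)$ from $1$.

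\begin{lem}\label{lem:blocks}
There are $\rho<1$ and $C_1\ge1$ such that the following holds for $\nu\in\{\nu_0,\nu_1\}$, with norms in $L^2(\nu)$.
\begin{enumerate}
\item[(a)] Let $U$ be a function of $W_{[0,n)}$, and let $\bar U$ be the average of its translates to $2^L$ consecutive intervals of length $n$. Then $\|\bar U-\nu(U)\|\le\rho^L\|U\|$.
\item[(b)] Let $I<M<J$ lie in $[0,n)$, with both gaps containing at least $g$ integers. Let $\xi$ be a function of $(Z_I(\omega),Z_J(\omega'))$ with $\nu_1(\xi^2)\le1$, and let $H$ be a function of $W_M$. Then
\begin{gather*}
\nu((1+\xi)^2H^2)\le C_1\nu(H^2),\\
|\nu(\xi H)-\nu(\xi)\nu(H)|\le C_1\chi(n,g)\,\|H-\nu(H)\|.
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $I<J$, and subtract from the law of $(W_I,W_J)$ the product of its marginals multiplied by $K^{-2}$. What remains is a positive measure whose marginals are $1-K^{-2}$ times the original ones. By Cauchy--Schwarz, a function of $W_I$ and a function of $W_J$ therefore have correlation at most $1-K^{-2}$. So averaging a function of $W_I$ with its translate to the adjacent interval multiplies the variance by at most $\rho^2:=1-K^{-2}/2$. Apply this $L$ times.

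(b) Let $\pi$ be the product of the laws of $W_I$, $W_M$ and $W_J$. The joint law has density $q'q''$ with respect to $\pi$, where $q'$ compares the law of $(W_I,(W_M,W_J))$ with the product of its two marginals, and $q''$ does the same for $(W_M,W_J)$. If $J'$ is the smallest interval containing $M\cup J$, then $q'$ is a conditional expectation of the density of $(W_I,W_{J'})$. Hence $q',q''\in[K^{-2},K^2]$ and
$$\|q'q''-1\|_{L^2(\pi)}\le K^2\|q'-1\|_{L^2(\pi)}+\|q''-1\|_{L^2(\pi)}\le C\chi(n,g).$$
Under $\pi$ the functions $\xi$ and $H$ are independent, and $\pi(\xi^2)=\nu_1(\xi^2)\le1$. The first inequality now follows from $q'q''\le K^4$. For the second we may assume $\nu(H)=0$. Then $\nu(\xi H)=\pi(\xi H(q'q''-1))$, and Cauchy--Schwarz applies.
\end{proof}

\begin{lem}\label{lem:cascade}
There is $C$ such that for all sufficiently large $L$ and all $0\le k\le N$,
$$\sum_{j=k}^N\chi_{j,k}\le C(k+L)+C\rho^L\sum_{j=k+2}^N\chi_{j,k+2}.$$
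\end{lem}

\begin{proof}
As $\chi_{j,0}=0$, we assume $k\ge1$. Put $A=2C_1$, take $L\ge1$ with $\rho^{2L}A\le1$, and let $b=k+L+1$. The terms with $j<b$ contribute at most $Kb$. The remaining indices form at most $b$ progressions $j_p=j_0+pb$, $1\le p\le p^*$, with $0\le j_0<b$. It suffices to show that for each of them
\begin{equation}\label{eq:progression}
\sum_{p=1}^{p^*}\chi_{j_p,k}\le C+C\rho^L\sum_{p=1}^{p^*}\chi_{j_p,k+2}.
\end{equation}

Let $n_p=2^{j_p}$ and $g_p=2^{j_p-k}=2^{L+1}n_{p-1}$. Choose $I_p<J_p$ attaining $\chi(n_p,g_p)$. Between them choose an interval $M_p$ of length $g_p/2=2^Ln_{p-1}$, separated from each by at least $g_p/4$ integers. Fix a sign $\pm$. Let $a_p^\pm$ be the $L^2(\nu_1)$ norm of the nonnegative function
$$\max\{0,\pm(q_{I_p,J_p}(Z_{I_p}(\omega),Z_{J_p}(\omega'))-1)\},$$
and let $\xi_p$ be this function divided by $a_p^\pm$, or $0$ if $a_p^\pm=0$. Then
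\begin{equation}\label{eq:test}
\xi_p\ge0,\qquad\nu_1(\xi_p^2)\le1,\qquad\nu_0(\xi_p)-\nu_1(\xi_p)=\pm a_p^\pm .
\end{equation}
Define functions $U_p$ of $W_{[0,n_p)}$ by
$$U_0=1,\qquad U_p=(1+\xi_p)\,\bar U_{p-1},$$
where $\bar U_{p-1}$ is the average of the translates of $U_{p-1}$ to the $2^L$ intervals of length $n_{p-1}$ that make up $M_p$.

Since $I_p<M_p<J_p$, induction shows that $U_p$ is an average of nonnegative functions, each depending only on $(Z_{[0,h)}(\omega),Z_{[h,n_p)}(\omega'))$ for some cut point $h$. Applying Lemma~\ref{lem:noise}(a) to each of them, we get
\begin{equation}\label{eq:ratio}
K^{-1}\le\nu_0(U_{p^*})/\nu_1(U_{p^*})\le K.
\end{equation}

We now estimate this ratio scale by scale. Let $\nu\in\{\nu_0,\nu_1\}$. We claim that $\nu(U_p^2)\le A\nu(U_p)^2$ for all $p$. This is clear for $p=0$. If it holds for $p-1$, then Lemma~\ref{lem:blocks} gives
$$\nu(U_p^2)\le C_1\nu(\bar U_{p-1}^2)\le C_1(1+\rho^{2L}A)\,\nu(U_{p-1})^2\le A\nu(U_{p-1})^2,$$
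and $\nu(U_{p-1})\le\nu(U_p)$ because $\xi_p\ge0$. This proves the claim. It also shows that $\gamma_p(\nu):=\nu(U_p)/\nu(U_{p-1})$ lies in $[1,\sqrt A]$.

By the claim and Lemma~\ref{lem:blocks}(a), we have $\|\bar U_{p-1}-\nu(U_{p-1})\|\le\rho^L\sqrt A\,\nu(U_{p-1})$. So Lemma~\ref{lem:blocks}(b), with $g=g_p/4$, yields
$$|\gamma_p(\nu)-1-\nu(\xi_p)|\le C\rho^L\chi_{j_p,k+2}.$$
Subtract these estimates for $\nu_0$ and $\nu_1$ and use \eqref{eq:test}. Since the derivative of the logarithm lies in $[A^{-1/2},1]$ on $[1,\sqrt A]$, we obtain
$$\pm\log\frac{\gamma_p(\nu_0)}{\gamma_p(\nu_1)}\ge A^{-1/2}a_p^\pm-C\rho^L\chi_{j_p,k+2}.$$
The sum over $p$ of the left side is at most $\log K$ by \eqref{eq:ratio}. Adding the results for the two signs and using $\chi_{j_p,k}\le a_p^++a_p^-$, we arrive at \eqref{eq:progression}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Let $\Sigma_N$ be the finite partial sum over $j\le N$. Multiplying the inequality of Lemma~\ref{lem:cascade} by $2^{-k/2}$ and summing over $k$ gives $\Sigma_N\le CL+C\rho^L\Sigma_N$. Fix $L$ with $C\rho^L\le1/2$. Then $\Sigma_N\le2CL$ for all $N$.
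\end{proof}

\section{Concentration for Lipschitz functions}\label{sec:conc}

In this section we prove Theorems~\ref{thm:conc} and~\ref{thm:main}. Put
$$v_j=\sup_{F\in\Lip_{2^j}}\Var_{m_{2^j}}(F)^{1/2},\qquad s_j=\max\Big\{1,\ \max_{i\le j}2^{-i/2}v_i\Big\}.$$
The aim is to show that $s_j$ is bounded. Freezing or integrating out some coordinates preserves the Lipschitz condition in the others. Consequently, if $m_n(e^{tF})\le a$ for all centred $F\in\Lip_n$, then $m_n^{\times p}(e^{tF})\le a^p$ for all $F\in\Lip_{pn}$ centred for the product measure $m_n^{\times p}$. In the same way, bounds on the variance add. We call this \emph{tensorization}.

\begin{lem}\label{lem:tail}
There are $\eta\in(0,1/2]$ and $R$ such that for all $0\le i\le j$ and all $F\in\Lip_{2^i}$ with $m_{2^i}(F)=0$,
$$m_{2^i}\big(\exp(\eta2^{-i/2}F/s_j)\big)\le R.$$
\end{lem}

\begin{proof}
Let $R=81K^2$, and choose $\eta\le1/2$ with $e+R\eta^{2-\sqrt2}\le3$. Fix $j$ and put $t_i=\eta2^{-i/2}/s_j$. For $i=0$ the bound holds because $|F|\le1$. Suppose that it holds for some $i<j$, and let $n=2^i$ and $t=t_{i+1}$. If $G\in\Lip_n$ is centred, then $m_n\{tG>1\}\le\eta^2$ by Chebyshev's inequality. Since $t_i=\sqrt2\,t$, H\"older's inequality gives
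$$m_n(e^{tG})\le e+m_n(e^{t_iG})^{1/\sqrt2}\,\eta^{2-\sqrt2}\le3.$$
Now let $F\in\Lip_{2n}$ with $m_{2n}(F)=0$, and put $a=(m_n\times m_n)(F)$. Tensorization and \eqref{eq:split} give $m_{2n}(e^{\pm t(F-a)})\le9K$. The lower sign and Jensen's inequality give $e^{ta}\le9K$. The upper sign then gives $m_{2n}(e^{tF})\le R$.
\end{proof}

By Proposition~\ref{prop:sum}, the numbers
$$e_j=2^{-j/2}+\sum_{k=1}^j2^{-k/2}\chi_{j+1,k}$$
have a finite sum. They control the cost of cutting an orbit in two.

\begin{lem}\label{lem:double}
Let $n=2^j$ and let $F\in\Lip_{2n}$ satisfy $(m_n\times m_n)(F)=0$. Then
$$|m_{2n}(F^2)-(m_n\times m_n)(F^2)|\le Cs_j^2\,n\,e_j.$$
\end{lem}

\begin{proof}
Let $x$ and $x'$ be the base points of $\omega$ and $\omega'$, and set
$$u=(x,\dots,T^{n-1}x,T^nx',\dots,T^{2n-1}x').$$
The law of $u$ is $m_{2n}$ under $\nu_0$ and $m_n\times m_n$ under $\nu_1$. For $0\le k\le j$ put $g_k=2^{j-k}$, $I_k=[0,n-g_k)$ and $J_k=[n+g_k,2n)$. Let $F_k$ be obtained from $F$ by integrating the coordinates in $[n-g_k,n+g_k)$ against $m_{g_k}\times m_{g_k}$. Thus $F_0=0$.

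Let $t=\eta/(s_j\sqrt{g_k})$. Then $t(F-F_k)\in\Lip_{2n}$, because $t\le1/2$. Freeze the coordinates in $I_k\cup J_k$. By Lemma~\ref{lem:tail} and tensorization, the integral of $e^{\pm t(F-F_k)}$ against $m_{g_k}\times m_{g_k}$ is at most $R^2$. Cutting at $n$ and at $n\pm g_k$ by means of \eqref{eq:split}, we find that its integrals against $m_{2n}$ and $m_n\times m_n$ are at most $K^3R^2$. So $F(u)-F_k(u)$ has $L^4$ norm at most $Cs_j\sqrt{g_k}$ for both $\nu_0$ and $\nu_1$.

Put $G_0=0$ and $G_k=F_k(Y_{I_k}(\omega),Y_{J_k}(\omega'))$ for $k\ge1$. Then $|G_k-F_k(u)|\le\Theta_{I_k}(\omega)+\Theta_{J_k}(\omega')$, and Lemma~\ref{lem:noise}(b) gives
\begin{equation}\label{eq:L4}
\|F(u)-G_k\|_{L^4(\nu)}\le Cs_j\sqrt n\,2^{-k/2}\qquad(0\le k\le j,\ \nu\in\{\nu_0,\nu_1\}).
\end{equation}
In particular, $F(u)$ and all $G_k$ have $L^4$ norm at most $Cs_j\sqrt n$. We now write
$$F(u)^2=(F(u)^2-G_j^2)+\sum_{k=1}^j(G_k^2-G_{k-1}^2).$$
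By \eqref{eq:L4}, the first term has integral at most $Cs_j^2n2^{-j/2}$ in absolute value for either measure. The $k$th term of the sum is a function of $(Z_{I_k}(\omega),Z_{J_k}(\omega'))$, and its $L^2(\nu_1)$ norm is at most $Cs_j^2n2^{-k/2}$. Since $\chi(I_k,J_k)\le\chi_{j+1,k}$, the lemma follows from \eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Lemma~\ref{lem:double} and tensorization give $v_{j+1}^2\le2v_j^2+Cs_j^22^je_j$. Hence $s_{j+1}^2\le(1+Ce_j)s_j^2$, and $s=\sup_js_j$ is finite. Put $\eta_0=\eta/s$. By Lemma~\ref{lem:tail} and Jensen's inequality,
\begin{equation}\label{eq:scale}
m_n(e^{tF})\le R\quad\text{if $n$ is a power of $2$, $F\in\Lip_n$ is centred and $nt^2\le\eta_0^2$.}
\end{equation}

Let $F\in\Lip_N$ be centred. Adding dummy coordinates, which at most doubles $N$, we may assume that $N$ is a power of $2$. Replacing $F$ by $-F$ if necessary, we take $t>0$. There are three ranges.

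If $t\le\eta_0/\sqrt N$, write $tF=\beta G$ with $G=\eta_0F/\sqrt N$ and $\beta\le1$. From $e^{\beta G}\le1+\beta G+\beta^2e^{|G|}$ and \eqref{eq:scale} we get $m_N(e^{tF})\le1+2RNt^2/\eta_0^2$.

If $t\ge\eta_0$, then $tF\le tN\le Nt^2/\eta_0$.

In the remaining range choose a power of two $n\le N$ with $\eta_0^2/2<nt^2\le\eta_0^2$. Put $p=N/n$ and $a=m_n^{\times p}(F)$. By \eqref{eq:split}, \eqref{eq:scale} and tensorization, $m_N(e^{\pm t(F-a)})\le(KR)^p$. As in Lemma~\ref{lem:tail}, Jensen's inequality then gives $m_N(e^{tF})\le(KR)^{2p}$. Since $p\le2Nt^2/\eta_0^2$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<t\le1$ and $F\in\Lip_n$. Applying Lemma~\ref{lem:entropy} and Theorem~\ref{thm:conc} to $t(F-m_n(F))$, we get
$$\mu_n(F)-m_n(F)\le\frac{n\Delta(\mu)+C}{t}+cnt.$$
By Kantorovich--Rubinstein duality on $X^n$, there is a coupling $\lambda_n$ of $\mu$ and $m$ for which $\int\sum_{i<n}d(T^ix,T^iy)\,d\lambda_n$ obeys the same bound. Any weak* limit point of $\frac1n\sum_{i<n}(T\times T)^i_*\lambda_n$ is a joining, so
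$$\bar d(\mu,m)\le\Delta(\mu)/t+ct.$$
If $0<\Delta(\mu)\le1$, take $t=\Delta(\mu)^{1/2}$. If $\Delta(\mu)=0$, let $t\to0$. If $\Delta(\mu)>1$, use $\bar d\le1$. This proves the first inequality.

Let $f$ be a Bowen function. Given $x$ and $y$, remove from $[0,n)$ the indices with $d(T^ix,T^iy)>\eps$. If there are $b$ of them, at most $b+1$ intervals remain, so $|S_nf(x)-S_nf(y)|\le(b+1)|f|_B$. Thus
\begin{equation}\label{eq:bowen}
|S_nf(x)-S_nf(y)|\le|f|_B\Big(1+\eps^{-1}\sum_{i<n}d(T^ix,T^iy)\Big).
\end{equation}
Integrate against an optimal joining, divide by $n$ and let $n\to\infty$. We obtain $|\mu(f)-m(f)|\le\eps^{-1}|f|_B\,\bar d(\mu,m)$, which gives the second inequality.
\end{proof}

\section{The optimal constant}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. By scaling we assume $|f|_B\le\eps$. The function
$$u\mapsto\min_{x\in X}\Big(S_nf(x)+\sum_{i<n}d(u_i,T^ix)\Big)$$
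belongs to $\Lip_n$, and by \eqref{eq:bowen} its value at $o_n(x)$ is within $\eps$ of $S_nf(x)$. Subtracting its mean, we obtain a centred $F_n\in\Lip_n$ with $|F_n\circ o_n-S_nf|\le C$. Theorem~\ref{thm:conc} gives
\begin{equation}\label{eq:subgauss}
m(e^{tS_nf})\le e^{cnt^2+C|t|}.
\end{equation}
In particular, each moment of $S_nf/\sqrt n$ is bounded uniformly in $n$.

Put $V_j=2^{-j}m((S_{2^j}f)^2)$. Apply Lemma~\ref{lem:double} to $F(u,u')=F_n(u)+F_n(u')$ with $n=2^j$. Since $s_j$ is bounded, and replacing $F_n$ by $S_nf$ changes second moments by at most $C\sqrt n$, we get $|V_{j+1}-V_j|\le Ce_j$. So $V_j$ converges to a finite limit, which we call $\sigma^2$.

\begin{lem}\label{lem:clt}
Under $m$, the variables $S_Nf/\sqrt N$ converge in distribution to the centred normal law of variance $\sigma^2$.
\end{lem}

\begin{proof}
Fix $a\in\R$ and an integer $p\ge2$. For large $N$ define $n=2^j$ by $pn\le N<2pn$. Put $p'=\lfloor N/n\rfloor$, $t=a/\sqrt N$ and $\psi_l=m(e^{\mathrm itS_lf})$. Below, $o(1)$ refers to $N\to\infty$, and the constants in $O(\cdot)$ may depend on $a$ but not on $p$ or $k$.

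We claim that $\psi_{(h+1)n}=\psi_{hn}\psi_n+o(1)$ for $1\le h<p'$. Fix $k\ge1$ and put $g=2^{-k}n$, $I=[0,hn)$ and $J=[hn+g,(h+1)n)$. Regard $\psi_n$ as belonging to the sum over $[hn,(h+1)n)$. On both sides, drop the $g$ terms between $I$ and $J$, and replace the sums over $I$ and $J$ by $F_{hn}(Y_I)$ and $F_{n-g}(Y_J)$. By \eqref{eq:subgauss} and Lemma~\ref{lem:noise}(b), this costs $O(|t|\sqrt g)=O(2^{-k/2})$. By \eqref{eq:chi}, the two sides then differ by at most $\chi(I,J)\le\chi_{j+b,k+b}$, where $b$ is fixed with $2^b\ge2p$. This tends to $0$ as $j\to\infty$ by Proposition~\ref{prop:sum}. As $k$ is arbitrary, the claim follows.

Dropping the last $N-p'n<n$ terms, we conclude that $\psi_N=\psi_n^{p'}+O(p^{-1/2})+o(1)$. Taylor's formula and the bound on third moments give
$$\psi_n=1-\tfrac12t^2n(\sigma^2+o(1))+O(p^{-3/2}).$$
Also $p't^2n=a^2+O(1/p)$. Hence $\psi_N=e^{-a^2\sigma^2/2}+O(p^{-1/2})+o(1)$, and $p$ is arbitrary.
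\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The bound \eqref{eq:subgauss} provides uniform integrability. So Lemma~\ref{lem:clt} implies that $\frac1nm((S_nf)^2)\to\sigma^2$, and that
\begin{equation}\label{eq:mgf}
\log m(e^{tS_nf})\to\tfrac12a^2\sigma^2\qquad\text{when }n\to\infty\text{ and }t\sqrt n\to a.
\end{equation}

Let $\Pi(t)=P(\phi+tf)-P(\phi)$ and $|t|\le1$. Lemma~\ref{lem:cut}, applied to $G(x,y)=tS_nf(x)+tS_kf(y)$, shows that $n\mapsto\log m(e^{tS_nf})$ is additive up to an error $C$. Since $\eps$ is an expansivity constant and $r<\eps/4$, the pressure can be computed from the sets $E_n$ \cite[Theorem~9.6]{Wal}. By \eqref{eq:sum}, the growth rate of this sequence is therefore $\Pi(t)$, and so
$$|\log m(e^{tS_nf})-n\Pi(t)|\le C.$$
Take $n=\lceil a^2/t^2\rceil$ and let $t\to0$. By \eqref{eq:mgf}, we have $\limsup|\Pi(t)/t^2-\sigma^2/2|\le C/a^2$. Letting $a\to\infty$ gives $\Pi(t)=\frac12\sigma^2t^2+o(t^2)$.

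The remaining step follows the pressure method of \cite{RS}. The variational principle gives $t\mu(f)\le\Delta(\mu)+\Pi(t)$ for every invariant $\mu$. Given $\sigma'>\sigma$, take $t=\pm\sqrt{2\delta}/\sigma'$. For small $\delta$ this shows that $|\mu(f)|\le\sigma'\sqrt{2\delta}$ whenever $\Delta(\mu)\le\delta$. This is the upper bound, and it settles the case $\sigma=0$.

Suppose $\sigma>0$, and let $\mu_t$ be the equilibrium state of $\phi+tf$. Then $\Pi(t')\ge\Pi(t)+(t'-t)\mu_t(f)$ for all $t'$. Taking $t'=(1\pm\kappa)t$, and letting first $t$ and then $\kappa$ tend to $0$, we find that $\mu_t(f)=\sigma^2t+o(t)$. Hence
$$\Delta(\mu_t)=t\mu_t(f)-\Pi(t)=\tfrac12\sigma^2t^2+o(t^2).$$
For fixed $\kappa\in(0,1)$ and $t=(1-\kappa)\sqrt{2\delta}/\sigma$, we thus have $\Delta(\mu_t)\le\delta$ for small $\delta$, while $\mu_t(f)/\sqrt\delta\to(1-\kappa)\sqrt2\,\sigma$. Letting $\kappa\to0$ completes the proof.
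\end{proof}

\end{document}
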